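\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{{}^{*}\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\comp}{\mathit{comp}}
\newcommand{\vbound}{\mathtt{vbound}}
\newcommand{\tbound}{\mathtt{tbound}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Loop}{\mathtt{loop}}
\newcommand{\Mult}{\mathtt{Mult}}
\newcommand{\Fib}{\mathrm{Fib}}

\begin{document}

\title{The Asymptotic Complexity of Vector Addition Systems with States:
A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The complexity of a vector addition system with states (VASS) is the length of
its longest trace, as a function of a bound $N$ on the initial values. It is
known to be either $\Theta(N^k)$ or at least exponential. We determine all
complexities that can occur. A finite, unbounded complexity has the form
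$G(\Theta(N^k))$ or $G(2^{\Theta(N^k\log N)})$, where $G$ is a composition of
fast-growing functions (exponential, tower, and so on). The form is computable,
and every such form occurs. We further show that the largest degree of a
connected polynomial VASS of dimension $n$ is exactly the Fibonacci number
$\Fib(n+1)$. The previous bounds were $2^{n/2}$ and $2^n$.
\end{abstract}

\section{Introduction}

Vector addition systems with states (VASSs)~\cite{HP} are finite automata that
operate on non-negative counters. They serve as abstractions of concurrent
systems with an unknown number of processes, and of programs with integer
inputs~\cite{SZV}. In both uses the initial configuration depends on a parameter
$N$, and one asks for the length $\comp(N)$ of the longest trace that starts
with all counters at most $N$.

Two results describe the possible answers. Zuleger~\cite{Z} proved that the
complexity of a connected VASS of dimension $n$ is either at least exponential
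or $\Theta(N^k)$ for an integer $k\le 2^n$, computable in PTIME. His examples
reach $k=2^{n/2}$. Ku\v{c}era, Leroux and Velan~\cite{KLV} located the
non-polynomial VASSs in the Grzegorczyk hierarchy. That measure is coarse: it
does not separate $2^N$ from $N^N$ or from $2^{2^{N^3}}$. We are not aware of
sharper results in either direction.

In this paper we close both gaps. Let $F_2(z)=2^z$, and let $F_{j+1}(z)$ be the
$z$-fold iterate of $F_j$ applied to $1$. We show that the complexity of every
VASS, connected or not, is infinite, bounded, or of the form
\[
 F_{j_1}\circ\dots\circ F_{j_h}\bigl(\Theta(N^k\log^\delta N)\bigr),
 \qquad j_1\ge\dots\ge j_h\ge2,\quad h\ge 0,\quad k\ge1,
\]
where $\delta\in\{0,1\}$, and $\delta=1$ is possible only if $h\geq1$ and
$j_h=2$. The form is computable, and all these forms occur. For instance,
$2^{\Theta(N\log N)}$ is a complexity, whereas $2^{\Theta(N\log\log N)}$,
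$2^{\Theta(N\log^2N)}$, $2^{\Theta(N^{3/2})}$ and $F_3(\Theta(N\log N))$ are
not. We further show that the optimal bound on the degree of a connected
polynomial VASS is $k\le\Fib(n+1)$, where $\Fib(1)=\Fib(2)=1$.

Our algorithm is not efficient. For general VASSs, already the degree is NP-hard
to determine~\cite{AK}. We leave open whether the form can be computed in PTIME
for connected VASSs.

\subsection{Overview and Illustration of Results}\label{sec:overview}

We write examples as programs. The program $\Loop(d)\{B\}$ has one state that is
both its entry and its exit, a transition with update $d$ from this state into
$B$, and a transition with update $0$ back from the exit of $B$. Without a body,
$\Loop(d)$ is a self-loop. A semicolon is a transition with update $0$, and
$x\to y$ is the update that moves one unit from $x$ to $y$. Our running example
is $\V_{\mathit{run}}=\Loop(z-1)\{\Mult\}$, where
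\begin{align*}
\Mult={}&\Loop(a\to a')\{\Loop(x\to x',\,y+1);\ \Loop(x'\to x)\};\\
        &\Loop(a'\to a);\ \Loop(y\to x).
\end{align*}
The sum $a+a'\le 2N$ is invariant. One pass through $\Mult$ multiplies $x+x'+y$
by $O(N)$. It can multiply $x$ by $N+1$ and restore $a$. There are $N$ passes,
so the complexity is $2^{\Theta(N\log N)}$.

Our method repeats this reasoning in general. It bounds variables and
transitions in increasing order of growth. Whenever linear reasoning yields
nothing new, it removes the rarest transition, analyses the remaining components
recursively, and iterates the function obtained. The main difficulty is the
matching lower bound. A pass through a component uses up variables that were
bounded earlier, and these must be restored without undoing the gain of the
pass. We achieve this through a description of the paths that stay in a box by
linear inequalities (Section~\ref{sec:reorder}).

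The following family $\V_n$ attains the degree $\Fib(n+1)$. Let
$p=\lceil n/2\rceil$. The variables are $x_1,y_1,\dots,x_p,y_p$, without $y_p$
if $n$ is odd. There are $p$ outer loops $\Loop(x_l-1)\{B_{l,1}\}$,
$1\le l\le p$, which share their entry state. With
$h_l=\min(l,\lfloor n/2\rfloor)$ we put
\[
 B_{l,i}=\Loop(x_i\to y_i)\{B_{l,i+1}\};\ \Loop(y_i\to x_i)
 \qquad(1\le i\le h_l).
\]
The innermost program $B_{l,h_l+1}$ is a single transition, which increments
$x_{l+1}$ if $l<p$ and has update $0$ if $l=p$.

\subsection{Related Work}

The repeated removal of transitions by linear programming goes back to Kosaraju
and Sullivan~\cite{KS}. Br\'azdil et al.~\cite{BCK} used it to find the degree
of VASSs with linearly bounded counters, and Leroux~\cite{L} to separate
polynomial from exponential complexity. The closest works to ours are~\cite{Z}
and~\cite{KLV}. The latter decides membership in any fixed Grzegorczyk level in
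PTIME, and shows that non-membership implies growth as fast as the generator of
the next level. Ajdar\'ow and Ku\v{c}era~\cite{AK} extended the polynomial
analysis to VASSs that are not connected. Recent work treats probabilistic
VASSs~\cite{A25,A26}, again separating polynomial from exponential behaviour.
Tight polynomial bounds for loop programs are due to Ben-Amram and
Hamilton~\cite{BH}.

We borrow several ideas. Our linear rule is a version of Zuleger's Bound Proof
Principle with component-dependent coefficients, and we add up traces as he
does. Lemma~\ref{lem:reorder} is in the spirit of Steinitz's lemma~\cite{St},
and its nested cycles resemble the lower bound construction of~\cite{Z}.
Section~\ref{sec:exponents} counts configurations in the manner of
Rackoff~\cite{R}; see~\cite{CG} for such counting modulo linear invariants. The
programs for $F_j$ in Section~\ref{sec:witness} are the classical weak
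computers~\cite{MM}.

\section{Preliminaries}

\paragraph{Basic Notation.}
For a function $f$, $f^k$ is its $k$-fold iterate. Logarithms are binary, and
$\|\cdot\|$ is the maximum norm. Constants in $O(\cdot)$ depend only on the VASS
and on other constants.

\paragraph{Vector Addition System with States (VASS).}
A VASS $\V=(Q,T)$ is a finite directed multigraph in which every transition $t$
carries an update $D(t)\in\Z^{\mathit{Var}}$. Its dimension is
$n=|\mathit{Var}|$. \emph{Connected} means strongly connected, and an SCC has at
least one transition. A \emph{trace} is a path together with an initial
valuation such that all variables stay non-negative. Over all traces with
initial values at most $N$, $\comp(N)$ is the supremum of the length,
$\vbound_x(N)$ that of the value of $x$, and $\tbound_t(N)$ that of the number
of occurrences of $t$.

Variables and transitions together are called \emph{items}. For $\pi\in\Z^T$ put
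$D_x(\pi)=\sum_t\pi(t)D(t)(x)$ and $D_t(\pi)=\pi(t)$. In such expressions a path
stands for its vector of transition counts. A \emph{flow} is a vector
$\pi\in\Z^T$, possibly with negative entries, whose inflow equals its outflow at
every state. For $S\subseteq Q$, the vector $\pi|S$ keeps the entries of the
transitions with source in $S$ and is $0$ elsewhere. The set $\out(S)$ consists
of the transitions that leave $S$, and $\pi(\out S)$ is the sum of their
entries.

The \emph{swing} of $x$ on a path $\rho$ is the maximum of $|D_x(\rho')|$ over
its sub-paths $\rho'$. The transitions of $\rho$ with source in $S$ form at most
$1+\rho(\out S)$ sub-paths. Hence, if the swing of $x$ is at most $w_x$, then
\begin{equation}\label{eq:cut}
 |D_x(\rho|S)|\le w_x\,(1+\rho(\out S))\qquad\text{for all }S\subseteq Q.
\end{equation}

\paragraph{Rates.}
A \emph{rate} consists of $G=F_{j_1}\circ\dots\circ F_{j_h}$ and
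$g(N)=N^k\log^\delta N$, subject to the conditions in the introduction. A
function $f$ \emph{has this rate} if there are $\varepsilon,C>0$ with
$G(\lfloor\varepsilon g(N)\rfloor)\le f(N)\le G(\lceil Cg(N)\rceil)$ for all
large $N$. We order rates lexicographically by $(j_1,\dots,j_h)$, a proper
prefix being smaller, then by $k$, then by $\delta$. This agrees with the order
of growth, because a fixed composition of functions below $F_j$, applied to a
polynomial, is eventually below $F_j(\lfloor\varepsilon N\rfloor)$.

\medskip
The longer proofs are given in the appendix.

\section{A Reordering Result}\label{sec:reorder}

\begin{lemma}\label{lem:split}
Every flow $\pi\ge0$ is, for every $k\ge1$, a sum of flows
$\pi_1,\dots,\pi_k\ge0$ with $\pi_1+\dots+\pi_l=\frac lk\pi+O(1)$ for all $l$.
In particular there is a constant $\sigma\geq 1$ such that $\pi(t)\ge\sigma k$
implies $\pi_l(t)\ge\pi(t)/2k$.
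\end{lemma}
\begin{proof}
Write $\pi=\sum_\zeta a_\zeta\zeta$ over the simple cycles $\zeta$, and let the
$l$-th partial sum be $\sum_\zeta\lfloor la_\zeta/k\rfloor\zeta$.\qed
\end{proof}

The next lemma says that~\eqref{eq:cut} is, up to a constant factor, the only
obstruction to a small swing.

\begin{lemma}\label{lem:reorder}
Let $P$ be a set of variables and $w_x\ge1$ for $x\in P$. Let $\pi\ge0$ be a
non-zero flow with connected support such that
$|D_x(\pi|S)|\le w_x(1+\pi(\out S))$ for all $x\in P$ and $S\subseteq Q$. Then
at every state of the support there is a cycle with transition counts $\pi$ on
which each $x\in P$ has swing $O(w_x)$.
\end{lemma}

\section{Main Algorithm}

\paragraph{Systems.}
The recursion needs a slightly richer model. A \emph{system} is a connected VASS
with $T\ne\emptyset$ in which each variable is declared \emph{free} or
\emph{boxed}. A \emph{parameter vector} $v$ assigns a positive integer to each
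item. A path is \emph{$v$-feasible} if
\begin{itemize}
\item each free variable $x$ stays non-negative when started at $v(x)$,
\item each boxed variable $x$ has swing at most $v(x)$, and
\item each transition $t$ occurs at most $v(t)$ times.
\end{itemize}
Over all $v$-feasible paths, let $R_t(v)$ be the largest number of occurrences
of $t$, and $R_x(v)$ the largest value of the free variable $x$. For boxed $x$
put $R_x(v)=v(x)$. Each $R_i$ is monotone, and every variable $x$ has swing at
most $R_x(v)$ on a $v$-feasible path. If all variables are free, $v(x)=N$ and
$v(t)=\infty$, then the $R_i$ are the functions $\vbound$ and $\tbound$.

\begin{lemma}\label{lem:add}
For every constant $a$ there is a constant $c$ with the following property. For
all $v$, all states $q$ and all numbers $a_i\le R_i(v)$, some $cv$-feasible
cycle at $q$ contains each transition $t$ at least $a\cdot a_t$ times and ends
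with at least $a\cdot a_x$ in each free variable $x$.
\end{lemma}
\begin{proof}
Concatenate $a$ copies of a witnessing path for each item, joined by paths of
constant length. Initial values, final values, counts and bounds on swings add
up.\qed
\end{proof}

\paragraph{Derivations.}
A \emph{derivation} maintains a set $P$ of items, initially empty, and for each
$i\in P$ a \emph{bound} $b_i$, which is an expression in $v$. Transitions in $P$
are \emph{settled}; the others are \emph{open}. A \emph{pair} $(x,S)$ consists
of a variable $x\in P$ and a set $S\subseteq Q$ with $\out(S)\subseteq P$. For a
set $H$ of pairs let
\[
 \Phi_H(\pi)=\Bigl((\pi(t))_{t\in P\cap T},\ (D_x(\pi|S))_{(x,S)\in H}\Bigr).
\]
Each of the following rules gives a common bound to a non-empty set $X$ of items
outside $P$ and adds $X$ to $P$. The letter $c$ stands for any constant that is
large enough in terms of the other data of the rule; how large is determined by
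the proofs of Theorem~\ref{thm:upper} and Lemma~\ref{lem:scheme}. A
\emph{certificate} for $i$ is a function $v\mapsto b_i(c'v)$, where $b_i$ comes
from a derivation and $c'\ge1$ is an integer constant.

\paragraph{The parameter rule.}
$X=\{i\}$ for a boxed variable or transition $i$. The bound is $v(i)$.

\paragraph{The linear rule.}
$X$ consists of free variables and transitions. There are a set $H$ of pairs and
integers $r_i>0$ such that $\sum_{i\in X}r_iD_i(\mu)\le0$ for all flows
$\mu\ge0$ with $\Phi_H(\mu)=0$. The bound is
\[
 c\Bigl(1+\sum_{x\in X\cap\mathit{Var}}v(x)+\sum_{t\in P\cap T}b_t
 +\sum_{(x,S)\in H}b_x\bigl(1+\textstyle\sum_{t\in\out(S)}b_t\bigr)\Bigr).
\]

\paragraph{The loop rule.}
$X$ consists of free variables, and $t_0$ is a settled transition. Put
$\ell=b_{t_0}$, $m_x=b_x$ for the variables $x\in P$, and
$m_t=\lceil b_t/\ell\rceil$ for the settled transitions. For each SCC $C$ of
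$\V-t_0$, let $C_X$ be the system on $C$ whose free variables are those in $X$
and whose boxed variables are those in $P$; other variables are deleted. For all
$C$ and $x\in X$ choose a certificate $B_{C,x}$ for $x$ in $C_X$ that contains
no parameter of an open transition. Write $B_{C,x}(m,L)$ for its value when the
items of $P$ have parameters $m$ and all free variables have parameter $L$. Put
\[
 \theta(L)=\min_{L'\ge L}\Bigl((2+\|D\|)L'+\sum_{C,x}B_{C,x}(m,L')\Bigr),
 \qquad s=2+\sum_{x\in X}v(x)+\sum_{i\in P}b_i .
\]
The bound is $\theta^{c\ell}(s)$. Note that $\theta$ is monotone and
$\theta(L)\ge2L$.

\medskip
The definition is by induction on $|T|$. Every bound is at least as large as
each parameter occurring in it, and the bound of a free variable $x$ contains
$v(x)$. If constants are ignored, there are finitely many derivations. They can
be listed, since the premise of the linear rule is a linear feasibility problem
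by Farkas' Lemma.

\begin{example}
In $\V_{\mathit{run}}$, the linear rule bounds $z,a,a'$ and the transitions of
the outer loop by $O(N)$, and then the transitions $a\to a'$ and $a'\to a$ by
$O(N^2)$. Let $t_0$ be the decrement of $z$, let $X=\{x,x',y\}$, and let $t$ be
the transition $a\to a'$. Then $\ell$ and $m_t$ are $\Theta(N)$. In the
component of $t$ we obtain $O(L)$ for $x,x'$ and $O(m_tL)$ for $y$. So
$\theta(L)=\Theta(NL)$, and the loop rule gives $2^{\Theta(N\log N)}$.
\end{example}

Certificates have the following three properties, which we prove in
Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:rates}.

\begin{theorem}\label{thm:upper}
If $B$ is a certificate for $i$, then $R_i(v)\le B(v)$ for all $v$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every system has a finite set of certificates and a constant $\kappa$ such that,
for all $v$ and $i$, some certificate $B$ for $i$ in this set satisfies
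$B(v)\le R_i(\kappa v)$.
\end{theorem}

\begin{theorem}\label{thm:rates}
Let all variables be free, and let their parameters be functions of $N$ that
have rates. Then every certificate that contains no transition parameter has a
rate. This rate is computable and does not depend on the constants in the
certificate.
\end{theorem}

For a connected VASS, the algorithm lists the certificates of an item that
contain no transition parameter. It returns the least of their rates, or
$\infty$ if there is none. A general VASS is processed along the paths of its
SCC decomposition. This gives our main results.

\begin{theorem}\label{thm:main}
For every VASS, each of the functions $\comp$, $\vbound_x$ and $\tbound_t$ is
infinite for large $N$, or is bounded, or has a rate. The case and the rate are
computable. Every rate is the rate of $\comp$ for some VASS.
\end{theorem}

\begin{theorem}\label{thm:fib}
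If a connected VASS of dimension $n\ge1$ has complexity $\Theta(N^k)$, then
$k\le\Fib(n+1)$. Equality holds for $\V_n$.
\end{theorem}

\section{Proof of the Upper Bound Theorem}\label{sec:upper}

As $R_i$ is monotone, it suffices to show $R_i(v)\le b_i(v)$. We use induction
on $|T|$ and on the length of the derivation. The parameter rule is immediate.
Let $\rho$ be a $v$-feasible path.

For the linear rule, Farkas' Lemma shows that on non-negative vectors
$\sum_ir_iD_i$ is bounded by a fixed linear combination of the coordinates of
$\Phi_H$ and of the imbalances (inflow minus outflow) at the states. On a prefix
of $\rho$ the imbalances are at most $1$ in absolute value, and $\Phi_H$ is
bounded by~\eqref{eq:cut} and the earlier bounds. So the $r$-weighted sum of the
current values and counts of the items in $X$ stays below the stated bound. All
terms of this sum are non-negative.

For the loop rule, note that $t_0$ occurs at most $\ell$ times. Between two
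occurrences, at most $|Q|$ transitions lie outside the SCCs of $\V-t_0$. A
settled transition $t$ occurs at most $\ell m_t$ times. Hence $\rho$ splits into
$O(\ell)$ pieces, each of which is a single transition or a path in one SCC $C$
with at most $m_t$ occurrences of each settled $t$. Suppose a piece in $C$
starts with the variables of $X$ at most $L$. For every $L'\ge L$ it is feasible
in $C_X$ for the parameters $m$, $L'$ and large parameters of the open
transitions. By induction, the variables of $X$ stay at most $\theta(L)$ during
the piece. The same holds for a single transition. So they never exceed
$\theta^{c\ell}(s)$.\qed

\section{Proof of the Lower Bound Theorem}\label{sec:lower}

We have to compare quantities of very different sizes while ignoring constant
factors. For this we work in an ultrapower $\NS$ of $\N$ over a non-principal
ultrafilter on $\N$. Statements about paths, flows and finite sequences,
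including the lemmas above, transfer to $\NS$. Constants are always standard. A
\emph{cut} is a subset of $\NS$ that contains $1$ and is closed downwards and
under addition. Cuts are linearly ordered by inclusion. We use the following
principle.
\begin{itemize}
\item[(U)] Let $\mathcal A_1\Rightarrow\mathcal A_2\Rightarrow\cdots$ be
properties of tuples of natural numbers. If every tuple over $\NS$ satisfies
some $\mathcal A_\kappa$ with $\kappa$ standard, then a single
$\mathcal A_\kappa$ holds for all tuples.
\end{itemize}
Indeed, a sequence of counterexamples, one for each $\kappa$, would define a
tuple over $\NS$ that violates every $\mathcal A_\kappa$.

For a parameter vector $v$ over $\NS$ let
\[
 J_i=\{a\in\NS \mid a\le R_i(cv)\text{ for some constant }c\}.
\]
By Lemma~\ref{lem:add}, $J_i$ is a cut. It is not all of $\NS$, since
$R_i(v)=O(\|v\|)$. The same lemma gives two more facts.
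\begin{itemize}
\item[(J1)] Given $a_i\in J_i$, some $O(v)$-feasible cycle at any prescribed
state contains each $t$ at least $a_t$ times and ends with at least $a_x$ in
each free $x$.
\item[(J2)] If $u(x)\in J_x$ for the free variables and $u(i)=O(v(i))$ for all
other items, then $R_i(u)\in J_i$ for all $i$.
\end{itemize}
For (J2), put the cycle from (J1) in front of a $u$-feasible path.

We prove Theorem~\ref{thm:lower} by induction on $|T|$. The core is the
following lemma, in which the theorem is assumed for systems with fewer
transitions.

\begin{lemma}\label{lem:extend}
Let $P$ be a proper subset of the items, and let $\Lambda$ be the least $J_i$
with $i\notin P$. Suppose that $J_i\subseteq\Lambda$ for all $i\in P$, and that
a derivation with domain $P$ satisfies $b_i(v)\in J_i$ for all $i\in P$. Then
some rule extends the derivation by a bound whose value at $v$ lies in
$\Lambda$.
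\end{lemma}

\paragraph{Proof Outline.}
If the first two rules fail, Farkas' Lemma provides a flow that increases all
relevant items outside $P$. \textbf{Step I} combines this flow with
Lemma~\ref{lem:reorder} to obtain cycles with a prescribed effect on $P$.
\textbf{Step II} deduces that $\Lambda$ is closed under multiplication by the
number of available rounds. \textbf{Step III} obtains from the induction
hypothesis a single round that grows as fast as some $\theta$. \textbf{Step IV}
concatenates such rounds, using Step I to restore $P$.

\begin{proof}[of Theorem~\ref{thm:lower}]
Fix $v$ over $\NS$. We enlarge $P$, starting from $\emptyset$, and keep the
following invariant: $J_i\subseteq J_{i'}$ for $i\in P$ and $i'\notin P$, and
for infinitely many constants $c$ some derivation with domain $P$ has
$b_i(cv)\in J_i$ for all $i\in P$.

The vectors $cv$ and $v$ have the same cuts. Apply Lemma~\ref{lem:extend} at
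each such $cv$. One set $X$ is added for infinitely many $c$. For $i\in X$,
Theorem~\ref{thm:upper} gives $R_i(cv)\in\Lambda$ for these $c$, so
$J_i=\Lambda$. Hence $P\cup X$ satisfies the invariant.

In the end every item $i$ has a certificate $B$ with $B(v)\in J_i$. Enumerate
all certificates, and let $\mathcal A_\kappa(v)$ say that every $i$ has a
certificate $B$ among the first $\kappa$ with $B(v)\le R_i(\kappa v)$. Now
apply~(U).\qed
\end{proof}

\section{The Rates of the Certificates}\label{sec:rates}

A function $\theta$ from the loop rule matters only up to a bounded number of
compositions with itself. We show that, at this precision, it reduces to the
operations
\[
 E_0(u)\colon L\mapsto uL,\qquad E_1(u)\colon L\mapsto L^u,\qquad
 E_j(u)=F_j\quad(j\ge2).
\]

Let $m$ be a vector of positive integer parameters. An \emph{expression} is
built from these parameters and positive integers by $+$, $\cdot$ and
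$\lceil\cdot/\cdot\rceil$. Since $\lceil a/b\rceil=\Theta(1+a/b)$, an expression
is, up to a constant factor, a quotient of polynomials with non-negative
coefficients. It \emph{dominates} $m_i$ if it is $\Omega(m_i^\varepsilon)$ for
some $\varepsilon>0$.

An \emph{atom} is a triple $(j,u,k)$ of a level $j\ge0$ and expressions $u\ge2$
and $k$, with $u=2$ if $j\ge2$. We require that $k$ dominates every parameter
occurring in $k$, and that $uk$ dominates every parameter occurring in $u$. A
\emph{scheme} consists of a polynomial $p(m)$ with non-negative coefficients and
a finite set of atoms that includes $(0,2,1)$. It denotes the function
\[
 \Gamma(L)=\max\bigl(\{p(m)\}\cup\{E_j(u)^k(L)\mid(j,u,k)\text{ an atom}\}\bigr).
\]
For a function $f(m,L)\ge L$ let $\underline f(L)=\min_{L'\ge L}f(m,L')$. We say
that $f$ \emph{generates} a function $g$ if $g\le(2\underline f)^c$ for some
constant $c$. We say that $f$ \emph{follows} $\Gamma$ if it generates $\Gamma$
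and $f\le\Gamma^c$ for some constant $c$. These inequalities are required for
all $m$ and all $L\ge2+\|m\|$.

\begin{lemma}\label{lem:scheme}
In a bound of a derivation, substitute $c'L$ for the parameters of the free
variables and $c'm_i$ for the other parameters, where $c'$ is a constant. If no
free parameter occurs, the result is a polynomial in $m$ with non-negative
coefficients. Otherwise it follows a scheme, which is computable up to its
constants.
\end{lemma}

The proof also gives a normal form for the loop rule. The function $\theta$
follows a scheme in the parameters $m$ of the rule, with polynomial $p$ and
atoms $(j_1,u_1,k_1),\dots,(j_h,u_h,k_h)$, where $j_1\le\dots\le j_h$. Put
$K_a=\ell k_a$ and $s'=s+p(b)$, where $p(b)$ has $b_i$ in place of $m_i$. Then
each $(j_a,u_a,K_a)$ is an atom in the parameters $b_i$, and for some constant
$C$,
\begin{equation}\label{eq:nf}
 \Psi_1(s')\le\theta^{c\ell}(s)\le\Psi_C(s'),\qquad
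 \Psi_C=E_{j_h}(u_h)^{CK_h}\circ\dots\circ E_{j_1}(u_1)^{CK_1}.
\end{equation}
Theorem~\ref{thm:rates} follows by evaluating~\eqref{eq:nf}. Logarithms enter
only through $u^K=2^{K\log u}$ at levels $0$ and $1$, which explains the
restriction on $\delta$.

\section{The Size of the Exponents}\label{sec:exponents}

Let $\V$ be connected with polynomial complexity and $T\neq\emptyset$. We use
two published results.
\begin{itemize}
\item[(Z)] \cite[Sections 4 and 7]{Z} Each item $i$ has a bound
$\Theta(N^{e_i})$ with an integer $e_i\ge1$. For every $l\ge1$, the transitions
with $e_t>l$ form disjoint connected sub-VASSs. For each of these there are
$r\in\N^{\mathit{Var}}$ and $z\in\N^Q$ such that $r(x)>0$ if $e_x=l$, $r(x)=0$
if $e_x>l$, and its transitions preserve $r^T\nu+z(q)$, where $q$ is the state
and $\nu$ the valuation.
\item[(L)] \cite[Lemma 10]{L}, in the form of \cite[Section 8]{Z}. Let $U$ be a
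set of variables of a connected VASS. Suppose that finitely many cycles each
have non-negative effect on $U$, and that their total effect on every variable
outside $U$ is positive. Then $\vbound_x\in2^{\Omega(N)}$ for all $x\notin U$.
\end{itemize}
Let $a_1<\dots<a_p$ be the distinct exponents of the variables, let $g_l$ be the
number of variables with exponent $a_l$, and put
$s_l=\sum_{i\le l}(g_i-1)a_i$.

\begin{lemma}\label{lem:rec}
We have $a_1=1$, $a_{l+1}\le a_l+s_l$ for $l<p$, and $\comp\in O(N^{a_p+s_p})$.
\end{lemma}
\begin{proof}
If $a_1>1$, Lemma~\ref{lem:add} gives a cycle with positive effect on all
variables, which contradicts termination.

Let $U=\{x\mid e_x\le a_l\}$. Cut a trace with initial values $O(N)$ at its
$O(N^{a_l})$ transitions with $e_t\le a_l$. Along one segment, (Z) provides an
invariant for each $i\le l$. It determines one variable of exponent $a_i$ from
the state and the other variables of exponent at most $a_i$. So the segment
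visits only $O(N^{s_l})$ combinations of a state and a valuation of $U$. For
$l=p$ no such combination repeats, since $\V$ terminates. This proves the last
claim.

For $l<p$, use Lemma~\ref{lem:add} to choose a trace that ends with
$\Omega(N^{a_{l+1}})$ in all variables outside $U$. In each segment, erase
sub-paths between equal combinations as long as possible. The erased pieces are
cycles with effect $0$ on $U$, and $O(N^{a_l+s_l})$ transitions remain. If
$a_{l+1}>a_l+s_l$, then for large $N$ the erased cycles have a positive total
effect on every variable outside $U$. By (L), the complexity is not
polynomial.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fib}]
Start with $(a,s)=(1,0)$. For $l=1,\dots,p$, perform $s:=s+a$ exactly $g_l-1$
times and then $a:=a+s$ once. By Lemma~\ref{lem:rec}, the final $a$ is at least
$k$. There are $n$ assignments. Each turns the sum $a+s$ into the new maximum
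and increases the sum by at most the old maximum. By induction, after $i$
assignments $\max(a,s)\le\Fib(i+1)$ and $a+s\le\Fib(i+2)$. So $k\le\Fib(n+1)$.

In $\V_n$, the sum $x_l+y_l$ is increased only in the outer loop $l-1$. Assume
that for all $i\le l$ its initial value plus all its increments is
$O(N^{\Fib(2i-1)})$. Then the outer loop $l$ runs $O(N^{\Fib(2l-1)})$ times, and
each of the two loops of $B_{l,i}$ runs $O(N^{\Fib(2i-1)})$ times per call. So
the transitions of the outer loop $l$ and its body are executed $O(N^e)$ times,
where
\[
 e=\Fib(2l-1)+\sum_{i\le h_l}\Fib(2i-1)=\Fib(2l-1)+\Fib(2h_l).
\]
This is $\Fib(2l+1)$ for $l<p$, which continues the induction, and $\Fib(n+1)$
for $l=p$. All these bounds are attained: run the outer loops in order, spend
half of $x_l$ on the outer loop $l$, and run the inner loops to exhaustion.\qed
\end{proof}

\section{Witnesses for All Rates}\label{sec:witness}

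We prove the last claim of Theorem~\ref{thm:main}. The program $\Loop(x-1)$ has
complexity $\Theta(N)$. For $k\ge2$, a sequence of $k-1$ copies of $\Mult$ has
complexity $\Theta(N^k)$, and this is also the bound for $x$. If we use that
variable as the $z$ of a fresh copy of $\V_{\mathit{run}}$, we obtain a variable
with bound $2^{\Theta(N^k\log N)}$.

To apply $F_j$ to a variable $x_0$, append the program $A_j$ given by
\begin{align*}
 A_1&=\Loop(x_0-1,\,x_1+2);\ \Loop(x_1\to x_0),\\
 A_{j+1}&=\Loop(x_0\to x_{j+1});\ \Loop(x_{j+1}-1)\{A_j\},
\end{align*}
with fresh variables $x_1,\dots,x_j$. If the variables of $A_j$ sum to $s$, the
sum never exceeds $f_j(s)$, where $f_1(s)=2s$ and $f_{j+1}(s)=s+f_j^{s+1}(s)$.
From $x_0=s$ one can reach $x_0=g_j(s)$, where $g_1(s)=2s$ and
$g_{j+1}(s)=g_j^{\lfloor s/2\rfloor}(\lceil s/2\rceil)$. Both $f_2$ and $g_2$
are $2^{\Theta(s)}$. If both $f_j$ and $g_j$ are $F_j(\Theta(s))$, then
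$f_j\le F_j^2$ and $g_j^2\ge F_j$ for large $s$, so both $f_{j+1}$ and $g_{j+1}$
are $F_{j+1}(\Theta(s))$.

Thus every rate is the largest variable bound of such a program. The programs
terminate, because on every cycle the outermost loop decreases a variable that
its body does not touch. So no configuration repeats, and $\comp$ is at most
polynomial in the largest variable bound $b$. It is also $\Omega(b-N)$. For a
superpolynomial rate, $\comp$ therefore has the rate of $b$, by (R1) in
Appendix~\ref{app:rates}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:reorder}}

We use induction on the size of the support. Let $t_0$ have the least positive
entry of $\pi$. Split $\pi$ by Lemma~\ref{lem:split} into
$k=\max(1,\lfloor\pi(t_0)/\sigma\rfloor)$ flows $\pi_l$. Each has the same
support as $\pi$, and $\pi_l(t_0)=O(1)$. Since $\pi_l=\pi/k+O(1)$, each
satisfies the hypothesis with $O(w_x)$ in place of $w_x$. The case $S=Q$ gives
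$|D_x(\pi)|\le w_x$, so all partial sums $\pi_1+\dots+\pi_l$ have effect
$O(w_x)$ on $x$. It therefore suffices to realize each $\pi_l$ by a cycle at the
given state with swings $O(w_x)$, and to concatenate these cycles.

Decompose $\pi_l$ into simple cycles. Let $\alpha$ be the sum of those through
$t_0$ and of at most one further cycle for each transition of the support,
chosen so that $\alpha$ has the same support as $\pi$. Then $\|\alpha\|=O(1)$.
The flow $\pi_l-\alpha$ avoids $t_0$, and is a sum of flows with connected
supports on disjoint sets of states. Let $\pi'$ be one of them, on the set $Q'$.
For every $S$,
\[
 D_x(\pi'|S)=D_x(\pi_l|S\cap Q')+O(1),\qquad
 \pi'(\out S)=\pi_l(\out(S\cap Q'))+O(1).
\]
So $\pi'$ satisfies the hypothesis with $O(w_x)$, and by induction it is
realized by a cycle with swings $O(w_x)$. Insert these at most $|Q|$ cycles into
an Euler cycle of $\alpha$.\qed

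\section{Proof of Lemma~\ref{lem:extend}}

If a boxed variable or transition $i\notin P$ has $v(i)\in\Lambda$, the
parameter rule applies. Assume there is none. Partition the items outside $P$
into the set $A$ of open transitions, the set $W$ of free variables with
$v(x)\in\Lambda$, and the set $Y$ of the remaining variables. Then
$v(i)\notin\Lambda$ for $i\in A\cup Y$. As $v(x)\in J_x$ for variables, some
item of $W\cup A$ has cut $\Lambda$.

Call a pair $(x,S)$ \emph{tight} if $J_x\cdot J_t\subseteq\Lambda$ for all
$t\in\out(S)$. In particular $(x,Q)$ is tight. Let $H$ be the set of tight pairs
and $\Phi=\Phi_H$. By Farkas' Lemma, one of the following holds.
\begin{itemize}
\item Some non-zero $r\in\N^{W\cup A}$ satisfies $\sum_ir_iD_i(\mu)\le0$ for all
flows $\mu\ge0$ with $\Phi(\mu)=0$.
\item Some flow $\mu\ge0$ has $\Phi(\mu)=0$ and $D_i(\mu)\ge1$ for all
$i\in W\cup A$.
\end{itemize}
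In the first case the linear rule applies to the support of $r$, and each
summand of its bound lies in $\Lambda$. So assume the second case. Fix such a
standard $\mu$ and a state $q$. All cycles below start at $q$.

\subsection{Step I}

The \emph{profile} of a flow $\pi$ is $\Phi(\pi)$. It determines the effect of
$\pi$ on all variables in $P$.

\smallskip\noindent\textbf{Claim A.}
\emph{There is a constant $\gamma$ with the following property. Let $\varphi$ be
a profile, $L\ge\max(1,\|\varphi\|)$, and $w_x\ge1$ for the variables $x\in P$.
Suppose that}
\begin{enumerate}
\item[(a)] \emph{$\varphi(t)\ge1$ for all settled $t$,}
\item[(b)] \emph{$|\varphi(x,S)|=O(w_x(1+\varphi(\out S)))$ for all tight pairs,
and}
\item[(c)] \emph{$L=O(w_x\,\varphi(\out S))$ for all other pairs.}
\end{enumerate}
\emph{Then there is a cycle with profile $\varphi$, length $O(L)$ and swing
$O(w_x)$ on each variable $x\in P$. It contains each open transition at least
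$L$ times. On each variable of $W$ it has effect at least $L$ and swing at most
$\gamma L$.}
\smallskip

The profiles form a free abelian group, so $\Phi$ has a linear section. Hence
$\varphi=\Phi(\pi')$ for a flow $\pi'$ with $\|\pi'\|=O(L)$. For a large
constant $c$, the flow $\pi=\pi'+cL\mu$ has profile $\varphi$, norm $O(L)$, and
$D_i(\pi)\ge L$ for all $i\in W\cup A$. By (a), all its entries are positive.

We check the hypothesis of Lemma~\ref{lem:reorder} with $O(w_x)$. For tight
pairs it is (b). In all other cases we use $|D_x(\pi|S)|=O(L)$. For a pair that
is not tight, (c) then suffices. If $\out(S)$ contains an open transition, then
$\pi(\out S)\ge L$ suffices. The constant $\gamma$ comes from $\|\pi\|=O(L)$
alone. This proves Claim~A.

\paragraph{Backgrounds.}
Given numbers $a_i\in J_i$ for $i\in P$, (J1) provides an $O(v)$-feasible cycle
$\beta$ with $\beta(t)\ge a_t$ for all settled $t$. For each variable $x\in P$
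choose $w_x\in J_x$ that bounds $1$, $a_x$ and the swing of $x$ on $\beta$. By
enlarging the $a_i$ first, we ensure $w_x\beta(\out S)\notin\Lambda$ for every
pair that is not tight. Choose $M\notin\Lambda$ that is at most these products
and at most $v(i)$ for all $i\in A\cup Y$. We call $(\beta,w,M)$ a
\emph{background}. We have $\beta(t)\in J_t$, so $\|\Phi(\beta)\|\in\Lambda$
by~\eqref{eq:cut} and the definition of tightness.

Suppose $\beta(t)\ge\sigma k$ for all settled $t$, and split $\beta$ into $k$
pieces $\beta_l$ by Lemma~\ref{lem:split}. Then $\beta_l(t)\ge\beta(t)/2k$ for
settled $t$. So each $\Phi(\beta_l)$ satisfies (a), and by~\eqref{eq:cut} also
(b). It satisfies (c) whenever $kL=O(M)$. Moreover, every partial sum
$\beta_1+\dots+\beta_l$ has effect $O(w_x)$ on each variable $x\in P$.

Call a path \emph{affordable} if it has length $O(M)$, has swing $O(w_x)$ on
each variable $x\in P$, contains each settled $t$ at most $\beta(t)$ times, and
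keeps $W$ non-negative from initial values in $\Lambda$. Such a path is
$u$-feasible for some $u$ as in (J2). Since some item of $W\cup A$ has cut
$\Lambda$, we obtain:
\begin{itemize}
\item[$(*)$] If an affordable path contains each open transition at least $L'$
times and ends with at least $L'$ in each variable of $W$, then $L'\in\Lambda$.
\end{itemize}

\subsection{Step II}

\noindent\textbf{Claim B.}
\emph{If $a\in J_t$ for all settled $t$, then $a\Lambda\subseteq\Lambda$.}
\smallskip

Take a background with $\beta(t)\ge\sigma a$ for all settled $t$. Suppose that
$L\in\Lambda$ and $aL\notin\Lambda$. We may enlarge $L$ within $\Lambda$ so that
it bounds the norms of the profiles of all pieces of $\beta$. Put
$k=\min(a,\lfloor M/L\rfloor)$. Then $kL\le M$ and $kL\notin\Lambda$. Split
$\beta$ into $k$ pieces, apply Claim~A to each with this $L$, and concatenate
the cycles. The result is affordable with initial values $\gamma L$ on $W$. By
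$(*)$, $kL\in\Lambda$, a contradiction. This proves Claim~B.

There is a settled transition, since otherwise Claim~B would give
$\Lambda=\NS$. Also $W\ne\emptyset$. Otherwise Claim~A with
$\varphi=\Phi(\beta)$ and $L=M$ would give an affordable path, and $(*)$ would
give $M\in\Lambda$.

\subsection{Step III}

Let $t_0$ be a settled transition with the least value $b_{t_0}$, and define
$\ell$ and $m$ as in the loop rule. Then $\ell m_t\le2b_t$, so $\ell m_t\in J_t$
for all settled $t$. A \emph{candidate} is an instance of the loop rule with
this $t_0$, with $X\subseteq W$, and with certificates from the finite sets that
Theorem~\ref{thm:lower} provides for the systems $C_X$. There are finitely many
candidates. For $L\le L^*$, let $\eta(L)$ be the minimum of $L^*$ and of the
values $\theta(L)$ of all candidates. Then $L\le\eta(L)\le L^*$.

\smallskip\noindent\textbf{Claim C.}
\emph{There is a constant $\kappa$ such that, for all $\|m\|\le L\le L^*$, there
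is a cycle with the following properties. It has swing at most $\kappa m_x$ on
each variable $x\in P$. It contains each settled $t$ at most $\kappa m_t$ times
and each open transition at most $\kappa L^*$ times. Started with $\kappa L$ in
the variables of $W$, it keeps them non-negative and ends with at least
$\gamma\eta(L)$ in each.}
\smallskip

We treat $m$ as an arbitrary positive vector here. By (U), it suffices to find a
constant $\kappa$ for each single triple $(m,L,L^*)$. Consider the system on
$\V$ whose boxed variables are those in $P$ and whose free variables are those
in $W$. Give it the parameters $m$ on $P$, $L$ on $W$ and $L^*$ on $A$. Let
$J'_i$ be its cuts, and let $\Lambda'$ be the least $J'_x$ with $x\in W$. By
(J1), it suffices to show $\eta(L)\in\Lambda'$. This is clear if
$L^*\in\Lambda'$, so assume $L^*\notin\Lambda'$.

Let $X=\{x\in W\mid J'_x=\Lambda'\}$. Choose $L'\notin\Lambda'$ with $L'\le L^*$
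and $L'\in J'_y$ for all $y\in W\setminus X$. For an SCC $C$ of $\V-t_0$, give
$C_X$ the parameter vector $u$ that is $m$ on $P$, $L$ on $X$ and $L'$ on the
open transitions. An $O(u)$-feasible path of $C_X$ has length $O(L')$. So it
stays feasible when we add the variables of $W\setminus X$ with initial values
$O(L')$. By (J2) for the cuts $J'_i$, the values of $X$ on this path lie in
$\Lambda'$.

By Theorem~\ref{thm:lower} for $C_X$, each $x\in X$ thus has a certificate
$B_{C,x}$ in the finite set with $B_{C,x}(u)\in\Lambda'$. It contains no
parameter of an open transition, since it would then be at least $L'$. These
certificates form a candidate with $\theta(L)\in\Lambda'$. This proves Claim~C.

\subsection{Step IV}

Let $c$ be a constant that is admissible in the loop rule for all candidates.
Let $k=ec\ell+2$, where $e$ is the number of candidates. Then $km_t\in J_t$ for
all settled $t$. Take a background with $w_x\ge m_x$ and
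$\beta(t)\ge(\sigma+4\kappa)\kappa km_t$, and split $\beta$ into $\kappa k$
pieces. Each piece has $\beta_l(t)\ge2\kappa m_t$ for settled $t$. Put
$L^*=\lfloor M/k\rfloor$. By Claim~B, $L^*\notin\Lambda$.

By~\eqref{eq:cut} and tightness, a single element of $\Lambda$ bounds the
profiles of all pieces and of all cycles from Claim~C. Choose $L_0\in\Lambda$
that is at least twice this element, at least $\|m\|$, and at least the number
$s$ of every candidate. Put $L_{j+1}=\eta(L_j)$.

We build a path of $k$ rounds. Round $j$, for $0\le j<k$, starts with at least
$\gamma L_j$ in each variable of $W$. Let $\rho_j$ be the cycle from Claim~C for
$L_j$. Take the profiles of the next $\kappa$ pieces, and subtract
$\Phi(\rho_j)$ from the first of them.

The modified profile $\varphi=\Phi(\beta_l)-\Phi(\rho_j)$ still has
$\varphi(t)\ge\beta_l(t)/2\ge\kappa m_t$ for settled $t$. So it satisfies (a).
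It satisfies (c) for $L_j$, because $kL_j\le M$. It satisfies (b), because
by~\eqref{eq:cut}
\[
 |D_x(\rho_j|S)|\le\kappa m_x\bigl(1+\kappa\textstyle\sum_{t\in\out(S)}m_t\bigr)
 =O\bigl(w_x(1+\varphi(\out S))\bigr).
\]
Execute the $\kappa$ cycles that Claim~A gives for these profiles and $L=L_j$.
This raises all variables of $W$ to at least $\kappa L_j$. Then execute
$\rho_j$, which leaves at least $\gamma L_{j+1}$ in each of them.

The profile of the round is the sum of the profiles of its $\kappa$ pieces.
Hence the whole path contains each settled $t$ exactly $\beta(t)$ times, and its
effect on a variable $x\in P$ after any round is $O(w_x)$. Within a round the
swing is $O(w_x)$ as well. The length is $O(kL^*)=O(M)$. So the path is
affordable. Its last round contains each open transition at least $L_{k-1}$
times, and $(*)$ gives $L_{k-1}\in\Lambda$.

In particular $L_{k-1}<L^*$, so each of the steps from $L_0$ to $L_{k-1}$
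applies the function $\theta$ of some candidate. One candidate is used at least
$c\ell$ times. As its $\theta$ is monotone and no step decreases the value,
$\theta^{c\ell}(s)\le L_{k-1}\in\Lambda$. The loop rule with this candidate
proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:scheme} and of~\eqref{eq:nf}}

We use induction on $|T|$ and on the length of the derivation. Call a bound
\emph{large} if it contains a free parameter, and \emph{small} otherwise. Large
bounds are at least $L$. The loop rule produces only large bounds, so small
bounds are polynomials in $m$ with non-negative integer coefficients. The
functions generated by $f$ are closed under maxima and, for monotone functions,
under composition. A function $f'\ge f$ generates all of them.

\paragraph{Polynomials.}
Let $f$ be a polynomial with non-negative integer coefficients in $m$ and in
functions that follow schemes, such as $L$ itself. Suppose at least one of these
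functions occurs. Unite the schemes of those that occur, adding their
polynomials. Add each monomial in $m$ alone to $p$. For each monomial
$q(m)f_1\cdots f_d$ with $d\ge1$, add the atom $(0,2q,1)$, and add $(1,2,1)$ if
$d\ge2$. Then $f\le\Gamma^{O(1)}$ for the resulting scheme $\Gamma$. Conversely
$f\ge f_1,\dots,f_d$, $f\ge qL$, and $f\ge L^2$ if $d\ge2$. So $f$ follows
$\Gamma$. This covers the linear rule.

\paragraph{The normal form.}
Consider the loop rule, and write $m'$ for its vector $m$. By induction and the
preceding paragraph, $\theta$ follows a scheme $\Gamma'$ in the parameters $m'$.
Since $\theta$ is monotone and $\theta(L)\ge2L$, we can make
$\theta^{c\ell}(s)\ge\Gamma'^{\,c''\ell}(s)$ for any prescribed constant $c''$
by taking $c$ large.

One application of $\Gamma'$ reaches $\max(s,p(m'))$. Since
$p(b)\le\ell^{O(1)}p(m')$, another $O(\ell)$ doublings reach $s'$. Applying each
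atom $\ell$ times then gives the lower bound in~\eqref{eq:nf}.

For the upper bound, $\theta^{c\ell}(s)\le\Gamma'^{\,C\ell}(s')$ for some
constant $C$. On arguments at least $s'\ge p(m')$, each application of $\Gamma'$
is an application of one atom. We may sort these applications by level, because
on arguments $z\ge2$,
\[
 E_j(u)\circ E_{j'}(u')\le E_{j'}(u')\circ E_j(u)\qquad(j\le j').
\]
Equal levels commute. The other cases are the inequalities
$uz^{u'}\le(uz)^{u'}$, $uF_{j'}(z)\le F_{j'}(uz)$,
$(F_{j'}(z))^u\le F_{j'}(z^u)$ and
$F_j(F_{j'}(z))\le F_{j'}(z+1)\le F_{j'}(F_j(z))$. This proves~\eqref{eq:nf}.

Each $(j,u,K)$ with $K=\ell k$ is an atom in the parameters $b_i$. Indeed $K$
dominates $\ell=b_{t_0}$. If $k$ or $uk$ dominates $m'_i$, then $K$ or $uK$,
respectively, dominates $\ell m'_i\ge b_i$.

\paragraph{The scheme of the loop rule.}
Let $f=\theta^{c\ell}(s)$. The polynomial $s'$ follows a scheme, which $f\ge s'$
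generates. For each atom $(j,u,K)$ of~\eqref{eq:nf} we add one atom to this
scheme. We check that $f$ generates the new atom, using $f\ge E_j(u)^K(L)$. We
also check that $E_j(u)^{CK}(z)$, for $z\ge s'$, is at most a bounded iterate of
the new atom at $z$. By~\eqref{eq:nf} this finishes the proof. Note that
$u,K\le z^{O(1)}$.

\emph{Case 1: $u$ and $K$ contain only small bounds.} A small bound is at least
each parameter occurring in it. So $(j,u,K)$ is an atom in $m$, and we add it.

\emph{Case 2: $K$ contains a large bound.} We add $(j',2,1)$ with
$j'=\max(2,j+1)$. We have $K=\Omega(L^\varepsilon)$ and $f\ge F_{j'}(K)$. After
boundedly many doublings, two applications of $L\mapsto
F_{j'}(\Omega(L^\varepsilon))$ exceed $F_{j'}(L)$. So $f$ generates $F_{j'}$.
For the upper bound, $E_j(u)^{CK}(z)$ is at most $F_2(F_2(z^{O(1)}))$ if
$j\le1$, and at most $F_{j+1}(CK+z)$ if $j\ge2$.

\emph{Case 3: $K$ contains only small bounds and $u$ contains a large one.} Here
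$j\le1$ and $uK=\Omega(L^\varepsilon)$. Since $f\ge2^KL$ and $K$ does not depend
on $L$, boundedly many applications of $\underline f$ lead to arguments $L$ from
which on $u\ge L^{\varepsilon/2}$.

If $j=0$, we add $(1,2K,1)$. For these arguments $f\ge L^{1+\varepsilon K/2}$,
so $f$ generates $L\mapsto L^{2K}$. Conversely $zu^{CK}\le z^{O(K)}$.

If $j=1$, we add $(2,2,1)$. For these arguments $f\ge2^{L^{\varepsilon/2}}$, so
$f$ generates $F_2$. The upper bound is as in Case~2.

\smallskip
All case distinctions are syntactic and ignore the values of constants.\qed

\section{Proof of Theorem~\ref{thm:rates}}\label{app:rates}

In intermediate results we also allow $\Theta(N^k\log N)$ as a rate; we apply
only $F_2$ to such a function. Let $f$ have a rate with
$G=F_{j_1}\circ\dots\circ F_{j_h}$.
\begin{itemize}
\item[(R1)] A sum has the larger of the two rates. If $h\ge1$, then raising $f$
to a fixed positive power preserves its rate, since $(G(z))^2\le G(2z)$ for
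large $z$. So a product with a superpolynomial factor has the larger of the two
rates.
\item[(R2)] If $h=0$ or $j\ge j_1$, the rate of $F_j(f)$ is obtained by
prefixing $F_j$. If $j<j_1$, it is the rate of $f$, since
$F_j(G(z))\le G(z+1)$. Likewise, taking the logarithm removes one $F_2$ if
$j_1=2$, and preserves the rate if $j_1\ge3$.
\item[(R3)] If $K$ has a rate and $j\ge2$, then $F_j^K(f)$ has the rate of
$f+F_{j+1}(K)$.
\end{itemize}
For (R3), we have $F_j^K(f)\ge\max(f,F_{j+1}(K))$, and
$F_j^K(f)\le F_{j+1}(y+K)$ whenever $f\le F_{j+1}(y)$. Take $y=N$ if $h=0$ or
$j_1\le j$. Take $y=F_{j_2}\circ\dots\circ F_{j_h}(\lceil Cg(N)\rceil)$ if
$j_1=j+1$. Take $y=f$ if $j_1>j+1$.

We now show by induction that every bound without transition parameters has a
rate. Such a bound is $\Omega(N)$ by Theorem~\ref{thm:upper}, since $\V$ is
connected and all variables start at $\Omega(N)$. For the linear rule, (R1)
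suffices. For the loop rule we evaluate~\eqref{eq:nf}. The function $s'$ has a
rate by (R1). Consider an atom $(j,u,K)$.

The expression $K\ge\ell$ dominates the bounds occurring in it and is at most
polynomial in them. If they are all polynomial, then $K=\Theta(N^a)$ for an
integer $a\ge1$. Otherwise $K$ has the largest of their rates, by (R1).

Next we find the rate of $K\log u$. Suppose first that $K$ is polynomial. If all
bounds in $u$ are polynomial, then $u=\Theta(N^{a'})$ for an integer $a'\ge0$,
and $K\log u$ is $\Theta(N^a)$ or $\Theta(N^a\log N)$. If not, then $u$ has the
largest of their rates, because $uK$ dominates them. Then (R1) and (R2) apply.

Suppose now that $K$ is superpolynomial. Let $b$ be $2$ plus the sum of the
bounds in $u$. Then $K\log u=O(K\log b)$ and
$K\log b=O(K\log(uK))=O((K\log u)^2)$. By (R1), $K\log u$ has the rate of
$K\log b$.

Finally,
\[
 E_0(u)^{CK}(z)=z\cdot2^{CK\log u},\quad
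 E_1(u)^{CK}(z)=2^{(\log z)\cdot 2^{CK\log u}},\quad
 E_j(u)^{CK}(z)=F_j^{CK}(z)
\]
for $j\ge2$. By (R1)--(R3), each of these has a rate if $z$ has one, and this
rate does not depend on $C$. So both sides of~\eqref{eq:nf} have the same rate.
All steps are effective and independent of the constants.\qed

\section{Proof of Theorem~\ref{thm:main}}

The last claim was proved in Section~\ref{sec:witness}. First let $\V$ be
connected with $T\ne\emptyset$, and let all variables be free. Let their initial
values $v(N)$ have rates, and let the transition parameters be infinite. Call a
certificate \emph{plain} if it contains no transition parameter. By
Theorem~\ref{thm:upper}, $R_i(v(N))$ is at most every plain certificate for $i$.

Conversely, suppose $R_i(\kappa v(N))$ is finite. Apply Theorem~\ref{thm:lower}
with transition parameters larger than this value. The resulting certificate is
at most $R_i(\kappa v(N))$, so it is plain. For some constant $c$ and large $N$
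we have $\kappa v(\lfloor N/c\rfloor)\le v(N)$, and rates are invariant under
scaling $N$. Hence $R_i(v(N))$ is infinite for large $N$ if $i$ has no plain
certificate. Otherwise it has the least rate of a plain certificate. By
Theorem~\ref{thm:rates}, this is computable.

In a general VASS, a trace passes through a sequence of maximal strongly
connected parts, possibly single states without transitions. They are joined by
transitions that occur at most once. There are finitely many such sequences; fix
one. Let $v_0(x)=N$. Let $v_l(x)$ be the bound for $x$ in the $l$-th part when
started from $v_{l-1}$, plus $\|D\|$. A variable with an infinite bound is
deleted from the later parts. By the connected case, all these bounds, and those
of the transitions within the parts, are infinite or have computable rates.

They are upper bounds for all traces that follow the sequence. They are also
attained up to scaling $N$. Indeed, by Lemma~\ref{lem:add}, from
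$O(v_{l-1}(N))$ one can enter the next part with at least $v_l(N)$ in all
variables at once. Variables with an infinite bound can be made as large as the
rest of the trace requires. As $O(v_{l-1}(N))\le v_{l-1}(cN)$ for some constant
$c$, induction on $l$ shows that initial values $O(N)$ suffice.

The functions $\vbound_x$ and $\tbound_t$ are obtained by taking the maximum
over the finitely many sequences. Finally, $\comp$ lies between
$\max_t\tbound_t$ and $\sum_t\tbound_t$.\qed

\end{document}
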